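\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\e}{{\rm e}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Resolvent Norm of an Indefinite Convection-Diffusion Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Davies proved that the thin film operator of Benilov, O'Brien and Sazonov has a Hilbert-Schmidt resolvent when $0<\eps<2$. We extend this to every $\eps>0$, with a boundary condition at infinity if $\eps>2$, and determine the norm of the resolvent up to an absolute constant for all $\eps$ and at all points of the complex plane. For fixed $\eps$ we also find its exact asymptotics at infinity and the shape of the pseudospectra.

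MSC-class: 34L05, 34E20, 47A10

keywords: resolvent, pseudospectra, non-self-adjoint, forward-backward heat equation.
\end{abstract}

\section{Introduction}

Benilov, O'Brien and Sazonov \cite{BOS} modelled small disturbances of a viscous film on the inner wall of a rotating cylinder by the equation $\partial_tf=Hf$, where
\[
Hf=\eps(\sin\theta\, f')'+f'
\]
acts in $L^2(-\pi,\pi)$ with periodic boundary conditions. In the Fourier basis $A=-iH$ splits as $A_-\oplus0\oplus A_+$, with $A_-$ unitarily equivalent to $-A_+$. Davies \cite{D} proved that $A_+$ has a Hilbert-Schmidt inverse if $0<\eps<2$. He showed that this fails for the maximal operator if $\eps>2$, and suggested imposing a boundary condition at infinity in that case.

For $0<\eps<2$ it is now known that the spectrum is real \cite{W,CKP,BLM}, that the eigenfunctions are complete but are not a Riesz basis \cite{CKP}, and that the resolvent lies in the Schatten classes of order $p>2/3$ \cite{CKP,BMR}. Much less is known about the size of
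\[
R(\lam)=(A_+-\lam)^{-1}.
\]
Boulton and Marletta \cite{BM} remark that the level curves of the resolvent norm computed in \cite{BOS} resemble parabolas, and that they know of no proof. For a related operator, whose leading coefficient vanishes only at the origin, they obtain a lower bound of order $\exp(c|\lam|^{1/2})$ and upper bounds of order $\exp(C|\lam|^p)$, $p>2/3$, along rays off the axes. Semiclassical methods \cite{DSZ} apply when $\eps\to0$ with $\eps\lam$ fixed. In particular Bordeaux Montrieux \cite{B} found precise asymptotics near a boundary point of the range of the symbol, and one of his examples has the same principal symbol as $H$.

We shall determine $\|R(\lam)\|$ for all $\eps$ and $\lam$ at once. Throughout the paper $\lam=x+iy$, $\nu=1/\eps$ and $x_+=\max\{x,0\}$. The symbol $\xi+i\eps\xi^2\sin\theta$, $\xi\ge0$, has range
\[
\Sigma=\{\lam: x\ge0,\ |y|\le\eps x^2\}.
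\]
For $x,y\ge0$ let $a(\theta)=a_1+ia_2=\sqrt{1+4i\eps\lam\sin\theta}$, with $a_1\ge0$, and put
\begin{equation}\label{r}
r(\theta)=\frac{a_1-1}{2\eps\sin\theta}=\frac{2(\eps x^2\sin\theta-y)}{(1+a_1)(1+a_2^2)},
\qquad S(\lam)=\int_0^\pi \max\{r,0\}\,d\theta .
\end{equation}
The two forms of $r$ agree because $(a_1^2-1)(1+a_2^2)=4\eps\sin\theta\,(\eps x^2\sin\theta-y)$. We put $S(\bar\lam)=S(\lam)$, and $S=0$ if $x<0$. Thus $S>0$ exactly in the interior of $\Sigma$. Finally let
\begin{gather*}
d=\dist(\lam,\Spec(A_+)),\qquad g=\big((1+\eps)^2+\eps|\lam|\big)^{1/2},\\
\Omega=g+(g|y|)^{1/3}+\dist(\lam,\Sigma)+\frac{(\eps^2x_+^4-y^2)_+^{1/4}}{(1+\eps)^{1/2}} .
\end{gather*}
Our main result, Theorem~\ref{main}, is that
\begin{equation}\label{goal}
\|R(\lam)\|\asymp\Phi(\lam):=\Big(1+\frac gd\Big)\frac{\e^{S}}{\Omega}
\end{equation}
for every $\eps>0$ and every $\lam\notin\Spec(A_+)$. Here $f\asymp h$ means $f\lesssim h\lesssim f$, and $f\lesssim h$ means $f\le Ch$. All constants are absolute unless we say otherwise.

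For fixed $\eps$ and $\lam\to\infty$, Theorem~\ref{asym} sharpens (\ref{goal}) to an asymptotic equality. It follows that the level curves differ from parabolas by a logarithmic factor: they satisfy $|y|\sim\varpi^2x^2/(\eps\log^2x)$, where $\varpi=2.622\ldots$ is the lemniscate constant. Corollary~\ref{level} locates them more precisely.

\section{A Formula for the Resolvent}

We identify a function $u$ with the sequence $v$ of its Fourier coefficients, so that
\[
(Av)_n=\frac\eps2n(n-1)v_{n-1}-\frac\eps2n(n+1)v_{n+1}+nv_n .
\]
For every $\eps>0$ we take
\[
\Dom(A)=\Big\{v\in l^2(\Z): Av\in l^2(\Z),\ \sum|n|\,|v_n|^2<\infty\Big\}.
\]
The last requirement is the boundary condition at infinity. We shall see that it is automatic if $\eps\le2$, so $A_+$ is the operator of \cite{D} in the range considered there. The matrix is real, so $\|R(\bar\lam)\|=\|R(\lam)\|$. The results for $A_+$ carry over to $A$ by
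\begin{equation}\label{max}
\|(A-\lam)^{-1}\|=\max\{\|R(\lam)\|,\ |\lam|^{-1},\ \|R(-\lam)\|\}.
\end{equation}
The accretivity in the first lemma was noted for $\eps<2$ in \cite{CKP}.

\begin{lemma}\label{accr}
If $x<1$ then $R(\lam)$ exists, is compact and has norm at most $(1-x)^{-1}$.
\end{lemma}

\begin{proof}
For any sequence $v$,
\[
\Re\sum_{n=1}^M(Av)_n\bar v_n=\sum_{n=1}^Mn|v_n|^2-\frac\eps2M(M+1)\Re(v_{M+1}\bar v_M).
\]
If $v\in\Dom(A_+)$ then $\sum M|v_Mv_{M+1}|<\infty$, so the last term tends to zero along a subsequence. Hence $(A_+-\lam)v=f$ implies $\sum(n-x)|v_n|^2\le\|f\|\,\|v\|$. The same bound holds for the finite truncations of $A_+$. Given $f$, the truncated equations are therefore soluble, and a coordinatewise limit point of their solutions lies in $\Dom(A_+)$ and solves $(A_+-\lam)v=f$. The bound gives both the norm estimate and compactness.
\end{proof}

Let $w(\theta)=\tan^\nu(\theta/2)$ on $(0,\pi)$. As in \cite{CKP,BMR} we use the Volterra operator
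\[
(Tf)(\theta)=\int_0^\theta\Big(1-\frac{w(\eta)}{w(\theta)}\Big)f(\eta)\,d\eta .
\]
The operator $V=\sum_{j\ge0}(i\lam)^jT^{j+1}$ has a bounded kernel $K(\theta,\eta)$, $0\le\eta<\theta\le\pi$, which is entire in $\lam$. For $\eta>0$ the function $u=K(\cdot,\eta)$ solves
\begin{equation}\label{sys}
\eps\sin\theta\,u'=p-u,\qquad p'=i\lam u,
\end{equation}
with $u=0$ and $p=1$ at $\eta$. The solution $\phi=K(\cdot,0)$ satisfies $\phi=1+i\lam T\phi$. We put $D(\lam)=\phi(\pi)$. Since $w(\pi-\theta)=1/w(\theta)$ we have $K(\theta,\eta)=K(\pi-\eta,\pi-\theta)$, and in particular $K(\pi,\eta)=\phi(\pi-\eta)$.

The substitution $t=\log\tan(\theta/2)$, $\psi=w^{1/2}u$ turns (\ref{sys}) into
\begin{equation}\label{schr}
\psi''=\big(\tfrac14\nu^2+i\nu\lam\sech t\big)\psi .
\end{equation}
This equation is even in $t$, so $\phi(\pi-\theta)/w(\theta)$ also solves (\ref{sys}). It follows that
\begin{equation}\label{DK}
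D\,K(\theta,\eta)=\phi(\theta)\phi(\pi-\eta)-\phi(\eta)\phi(\pi-\theta)\frac{w(\eta)}{w(\theta)} .
\end{equation}
Indeed the right side is a solution vanishing at $\theta=\eta$, and so is a multiple of $K(\cdot,\eta)$. Letting $\theta\to\pi$ identifies the multiple when $\phi(\pi-\eta)\ne0$, and the other $\eta$ follow by continuity.

Subscripts $\pm$ on $V,K,\phi,D$ refer to the parameters $\pm\lam$, and $\Delta=D_--D_+$. We write $[f,h]$ for the operator on $L^2(0,\pi)$ with kernel $f(\theta)h(\pi-\eta)$. We identify $u\in L^2(-\pi,\pi)$ with the pair $u_\pm(\theta)=u(\pm\theta)$, $0<\theta<\pi$.

\begin{theorem}\label{formula}
For every $\eps>0$ the spectrum of $A$ is the set of zeros of $\Delta$, and elsewhere
\begin{equation}\label{res}
-i(A-\lam)^{-1}=\begin{pmatrix}V_+&0\\0&-V_-\end{pmatrix}
+\frac1\Delta\begin{pmatrix}[\phi_+,\phi_+]&[\phi_+,\phi_-]\\ {}[\phi_-,\phi_+]&[\phi_-,\phi_-]\end{pmatrix}.
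\end{equation}
In particular $A_+^{-1}$ is a Hilbert-Schmidt operator. If $\eps\le2$ then $\Dom(A)$ is the maximal domain.
\end{theorem}

\begin{proof}
Suppose that $u$ and $Hu$ lie in $L^2$. Then $p=\eps\sin\theta\,u'+u$ is absolutely continuous on the circle, and on $(0,\pi)$
\[
u(\theta)=\frac1{w(\theta)}\int_0^\theta pw'\,d\eta+\frac c{w(\theta)} .
\]
The first term is bounded, with limits $p(0)$ and $p(\pi)$ at the endpoints. If $\eps\le2$ then $1/w\notin L^2$, so $c=0$. If $u\in\Dom(A)$ then $u\in H^{1/2}\subset L^q$ for all $q<\infty$, and again $c=0$. The same applies on $(-\pi,0)$. In either case $u$ is continuous on the circle, and integration by parts gives $u_\pm=u(0)\pm T(Hu)_\pm$. With $f=(-iH-\lam)u$ we obtain
\[
u_\pm=u(0)\phi_\pm\pm iV_\pm f_\pm,\qquad
\Delta\,u(0)=i\sum_\pm\int_0^\pi\phi_\pm(\pi-\eta)f_\pm(\eta)\,d\eta,
\]
where the second equation expresses $u_+(\pi)=u_-(\pi)$.

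By Lemma~\ref{accr} the spectrum of $A$ consists of eigenvalues. If $\Delta\ne0$ then $\lam$ is not one of them, and (\ref{res}) holds. The zeros of $\Delta$ are isolated because $\Delta'(0)=-2\pi i$. They lie in the spectrum because (\ref{res}) is unbounded near them. The kernel in (\ref{res}) is bounded, so the resolvent identity shows that $A_+^{-1}$ is Hilbert-Schmidt. Finally, if $\eps\le2$ and $\Delta\neq0$, the calculation shows that $-iH-\lam$ is one-one on the maximal domain. It already maps $\Dom(A)$ onto $L^2$, so the two domains coincide.
\end{proof}

\section{The Characteristic Function}

Boulton, Levitin and Marletta \cite{BLM} deduced the reality of the spectrum from a product formula for $D$, and the phase of this product was used in \cite{BMR}. We need a version of their argument with constants independent of $\eps$.

\begin{lemma}\label{product}
We have $D(\lam)=\prod_{j\ge1}(1+i\lam/\mu_j)$, where
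\[
\tfrac14\eps(\nu+j-1)(\nu+j)\le\mu_j\le\tfrac12\eps(\nu+j-1)(\nu+j).
\]
\end{lemma}

\begin{proof}
If $i\lam=\Lambda>0$ then $\phi\geq1$, and $\varrho=\partial_t\log\phi$ satisfies $\varrho'=\nu\Lambda\sech t-\nu\varrho-\varrho^2$, with $\varrho=O(\e^t)$ as $t\to-\infty$. For $c=\min\{\nu,1/2\}$ the function $(\nu\Lambda)^{1/2}\sech^ct$ is a supersolution, and so bounds $\varrho$ above. Since $T$ has a positive kernel, $|D(\lam)|\le D(-i|\lam|)\le\exp(C_\eps|\lam|^{1/2})$ for all $\lam$.

By (\ref{DK}), $D(\lam)=0$ exactly when $w^{1/2}\phi$ is even or odd in $t$. This means that $-i\nu\lam$ is one of the eigenvalues $0<m_1<m_2<\cdots$ of the problem
\[
-\psi''+\tfrac14\nu^2\psi=m\sech(t)\psi,\qquad \psi\in H^1(\R).
\]
At such a point $\phi$ is real and $D'=i\int_0^\pi\phi(\pi-\eta)\phi(\eta)\,d\eta=\pm i\int_0^\pi w\phi^2\ne0$. Hadamard's theorem gives the product, with $\mu_j=\eps m_j$. For the P\"oschl-Teller weight $\sech^2(t/2)$ the corresponding eigenvalues are $(\nu+j-1)(\nu+j)/4$. The bounds follow by min-max from $\frac12\sech^2(t/2)\le\sech t\le\sech^2(t/2)$.
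\end{proof}

For $y\ge0$ we put
\[
\rho(\lam)=\frac{D_+}{D_-}=\prod_{j\ge1}\frac{\mu_j+i\lam}{\mu_j-i\lam},
\]
so that $|\rho|\le1$ and $\Delta=D_-(1-\rho)$.

\begin{lemma}\label{rho}
The spectrum of $A_+$ consists of real numbers $\lam_1<\lam_2<\cdots$, which are simple poles of $R$. They satisfy $\lam_1\asymp1+\eps$ and $\lam_{n+1}-\lam_n\gtrsim1+\eps$. If $y\ge0$, and either $\eps\le1$ or $|\lam|\ge\eps$, then
\[
|1-\rho(\lam)|\asymp\min\{1,\dist(\lam,\Spec(A))/g\}.
\]
\end{lemma}

\begin{proof}
The function $\Delta$ is odd and $|\rho|<1$ for $y>0$, so the spectrum is real. On the real axis $\rho=\e^{i\Theta}$, where $\Theta(x)=2\sum\arctan(x/\mu_j)$ and
\[
\Theta'=2\gamma,\qquad \gamma(\lam)=\sum_j\frac{\mu_j}{\mu_j^2+|\lam|^2}.
\]
Hence the zeros of $\Delta$ are simple, and $\Theta(\lam_n)=2\pi n$ by Lemma~\ref{accr}.

If $\eps\le1$ then $\mu_j\asymp\nu+\eps j^2$. If $\eps\ge1$ then $\mu_1\asymp1$ and $\mu_j\asymp\eps j^2$ for $j\ge2$. Summing, we find that $\gamma\asymp1/g(\lam)$ throughout the disc with centre $\lam$ and radius $g(\lam)/8$, provided $\eps\le1$ or $|\lam|\ge\eps$. Since $\Theta(x)\ge2x\gamma(x)$ for $x\ge0$, this gives $\lam_1\lesssim1+\eps$. The first term of $\Theta$ increases by at most $\pi$ on $[0,\infty)$, while the sum of the others has derivative at most $2\sum_{j\ge2}\mu_j^{-1}\le8/(1+\eps)$. So $\lam_1$ and all the gaps are at least $\pi(1+\eps)/8$.

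For $y\ge0$ the product gives
\[
-\log|\rho|^2\ge\sum_j\frac{4\mu_jy}{|\mu_j-i\lam|^2}\ge2y\gamma,\qquad|\rho'|\le2\gamma .
\]
The first bound implies $|1-\rho|\gtrsim\min\{1,y/g\}$, which settles the case $y\ge g/16$. If $y\le g/16$ the two bounds give $|1-\rho(\lam)|\asymp y/g+|1-\rho(x)|$. The last term is comparable with $\min\{1,\dist(x,\Spec(A))/g\}$, because $\Theta$ is increasing and $\Theta'\asymp1/g$ within distance $g/16$ of $x$.
\end{proof}

For $y\geq0$ we shall write the lower right entry of (\ref{res}) as
\begin{equation}\label{lower}
G+\frac\rho\Delta[\phi_-,\phi_-],\qquad G=\frac{[\phi_-,\phi_-]}{D_-}-V_- .
\end{equation}
By (\ref{DK}) the kernel of $G$ satisfies
\begin{equation}\label{G}
G(\theta,\eta)=\frac{\phi_-(\theta)\phi_-(\pi-\eta)}{D_-},\qquad|G(\eta,\theta)|\le|G(\theta,\eta)|\qquad(\theta<\eta).
\end{equation}

\section{Large $\lam$}

In this section we fix $\eps_1>0$ and assume that $\eps\ge\eps_1$. Constants may depend on $\eps_1$, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Until Theorem~\ref{asym} we assume that $x,y\ge0$ and that $\kappa=2\sqrt{\nu|\lam|}$ is large. Put
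\[
s_\pm=\sqrt{2\nu(|\lam|\mp y)},\qquad k_+=s_++is_-,\qquad k_-=s_--is_+ .
\]
Then $k_\pm^2=\pm4i\nu\lam$, $|k_\pm|=\kappa$, $s_+\le s_-\asymp\kappa$ and $s_+s_-=2\nu x$. We abbreviate $s_+$ to $s$. Other symbols written without a sign may carry either sign.

We reduce (\ref{sys}) to a bounded perturbation of Bessel's equation, as was done for a related operator in \cite{BM}. Let
\[
\tau=\frac12\int_0^\theta\frac{d\eta}{\sqrt{\sin\eta}},\qquad \varpi=\tau(\pi),\qquad\sigma(\tau)=\sqrt{\sin\theta},\qquad E(\tau)=w(\theta)^{1/2}.
\]
Then $\sigma'^2=1-\sigma^4$, so $\sigma$ is the lemniscatic sine. We have $E(\varpi-\tau)=1/E(\tau)$, while on $(0,\varpi/2]$ both $E\asymp\tau^\nu$ and $E^2=2^{-\nu}\tau^{2\nu}(1+O(\tau))$. The function $\Psi=\sigma^{1/2}Eu$ satisfies
\begin{equation}\label{lame}
\Psi''=\Big(k^2+\frac{\nu^2-1/4}{\sigma^2}-\frac34\sigma^2\Big)\Psi
=\Big(k^2+\frac{\nu^2-1/4}{\tau^2}+Q\Big)\Psi,
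\end{equation}
where $Q=O(1)$ on $(0,\varpi/2]$.

Let $\cI(z)=z^{1/2}I_\nu(z)$ and $\cK(z)=z^{1/2}K_\nu(z)$, so that $\cI'\cK-\cI\cK'=1$. Put
\[
\omega(\tau)=\min\{1,\kappa\tau\},\qquad M_1=\omega^{\nu+1/2}\e^{\tau\Re k},\qquad M_2=\omega^{1/4-\nu}\e^{-\tau\Re k}.
\]
We use the following standard facts \cite[Chapter 7]{O}, which are uniform for bounded $\nu\ge0$. First, $|\cI(k\tau)|\lesssim M_1$ and $|\cK(k\tau)|\lesssim M_2$; the exponent $1/4$ absorbs the logarithm in $K_\nu$ as $\nu\to0$. The same bounds hold for $\cI'$ and $\cK'$ if $\kappa\tau\ge1$. Second, for $\Re z\ge0$ and $|z|\ge1$,
\[
\sqrt{2\pi}\,\cI(z)=\e^z+c_0\e^{-z}+O(\e^{\Re z}/|z|),\qquad
\sqrt{2\pi}\,\cI'(z)=\e^z-c_0\e^{-z}+O(\e^{\Re z}/|z|),
\]
where $|c_0|=1$.

\begin{lemma}\label{bessel}
Equation (\ref{lame}) has solutions such that
\[
\Psi_1(\tau)=\cI(k\tau)+O(\tau M_1/\kappa),\qquad\Psi_2(\tau)=\cK(k\tau)+O(M_2/\kappa)
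\]
on $(0,\varpi/2]$. Their Wronskian is $k(1+O(1/\kappa))$, and $|\Psi_j'|\lesssim\kappa M_j$ at $\varpi/2$. Moreover
\begin{gather}
B:=2(\Psi_1\Psi_1')(\varpi/2)=\frac k\pi\e^{k\varpi}\big(1+O(\kappa^{-1}+\e^{-2\varpi\Re k})\big),\label{B}\\
\Psi_1(\varpi-\tau)=\alpha\Psi_2(\tau)+\beta\Psi_1(\tau),\quad\alpha=\frac Bk\big(1+O(\kappa^{-1})\big),\quad\beta=O(1).\label{conn}
\end{gather}
\end{lemma}

\begin{proof}
Treat $Q$ as a perturbation, and solve the Volterra equations that start from $0$ for $\Psi_1$ and from $\varpi/2$ for $\Psi_2$. Since $M_1/M_2$ is increasing,
\[
|\cI(k\tau)\cK(k\tau')-\cK(k\tau)\cI(k\tau')|/\kappa\lesssim M_1(\tau)M_2(\tau')/\kappa\qquad(\tau'\le\tau).
\]
Since also $M_1M_2\le1$, the iterations converge and give the stated errors. Differentiating the integral equations shows that the errors in $\Psi_j'(\varpi/2)$ are $O(M_j)$. The remaining assertions follow by evaluating Wronskians at $\varpi/2$, because (\ref{lame}) is invariant under $\tau\to\varpi-\tau$.
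\end{proof}

We transfer all operators to $L^2(0,\varpi)$ by the unitary map $u\to(2\sigma)^{1/2}u$. The solutions of (\ref{sys}) that are bounded at $0$ are multiples of $\phi$, so $\phi$ becomes $\sqrt2\,cF$, where
\[
F=\Psi_1/E,\qquad c=2^{\nu/2}\Gamma(\nu+1)k^{-\nu-1/2}.
\]
Note that $|c_+|=|c_-|$. The kernel of $V$ becomes
\[
V(\tau,\tau')=4\nu\,\cC(\tau,\tau')E(\tau')/E(\tau)\qquad(\tau'<\tau),
\]
where $\cC(\cdot,\tau')$ solves (\ref{lame}) with value $0$ and derivative $1$ at $\tau'$. Comparing Cauchy data, and then using (\ref{DK}), we get
\begin{equation}\label{BC}
B\,\cC(\tau,\tau')=\Psi_1(\tau)\Psi_1(\varpi-\tau')-\Psi_1(\tau')\Psi_1(\varpi-\tau),\qquad 2\nu D=c^2B .
\end{equation}
Define $h$ by $h(\tau)=0$ and $h(\varpi-\tau)=E(\tau)\cK(k\tau)$ for $0<\tau<\varpi/2$, and put
\[
U_\pm=\frac{\sqrt2\,c_\pm\alpha_\pm}{D_\pm}h_\pm,\qquad N_\pm=(1+s_\pm)^{-\nu-1/2},\qquad
\cM=\frac{\nu\,\e^{\varpi s}N_+^2}{\kappa|1-\rho|}.
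\]

\begin{lemma}\label{approx}
The following hold in Hilbert-Schmidt norm as $\kappa\to\infty$. If $s$ is bounded then $-i(A-\lam)^{-1}=V_+\oplus0+o(\nu/\kappa)$, and the kernel of $V_+$ is uniformly $O(\nu/\kappa)$. If $s\to\infty$ then
\[
-i(A-\lam)^{-1}=\frac{D_+}{1-\rho}\big([U_i,U_j]\big)_{i,j=\pm}+o(\cM).
\]
\end{lemma}

\begin{proof}
On $(0,\varpi/2)$ we have $E\omega^{-\nu}\asymp(\tau+1/\kappa)^\nu$, so $EM_2$ has $L^2$ norm $O(N)$ there. Lemma~\ref{bessel} gives $\|h\|\lesssim N$ and
\begin{gather*}
|F(\tau)|\lesssim\e^{\tau\Re k}\Big(\frac{\varpi-\tau+1/\kappa}{\tau+1/\kappa}\Big)^\nu,\\
\|F-\alpha h\|\lesssim\kappa^{-1}\e^{\varpi\Re k}N+\kappa^\nu\e^{\varpi\Re k/2}.
\end{gather*}
By (\ref{G}), (\ref{B}) and (\ref{BC}), the first bound implies
\[
|G(\tau,\tau')|\lesssim\frac\nu\kappa(1+\kappa|\tau-\tau'|)^{2\nu}\e^{-s_-|\tau-\tau'|}.
\]
Hence $\|G\|_2\lesssim\nu\kappa^{-3/2}$, which is negligible in both cases.

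We next replace $F_\pm$ by $\alpha_\pm h_\pm$ in the four rank one terms of (\ref{res}), with the lower right entry written as in (\ref{lower}). The operator $[\phi_i,\phi_j]/\Delta$ is $[F_i,F_j]$ times a coefficient of order $\nu\e^{-\varpi s_-}/(\kappa|1-\rho|)$, and $|\rho|\lesssim\e^{\varpi(s-s_-)}$. Also $N_-\asymp\kappa^{-\nu-1/2}$ and $N_-\le N_+$. The total error is therefore at most a constant times
\[
\frac{\nu}{\kappa|1-\rho|}\Big(\kappa^{-1}\e^{\varpi s}N_+^2+\kappa^{-1/2}\e^{\varpi s/2}+\kappa^{2\nu}\e^{\varpi s-\varpi s_-/2}\Big)\lesssim\kappa^{-1/2}\cM .
\]
Here the second term comes from the off-diagonal entries and the third from the upper left entry. If $s$ is bounded then $\rho\to0$, and the four new rank one terms are $o(\nu/\kappa)$.

It remains to consider $V_+$. We claim that
\begin{equation}\label{V}
|V_+(\tau,\tau')|\lesssim\frac\nu\kappa\e^{s(\tau-\tau')}.
\end{equation}
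If $\tau'<\tau\le\varpi/2$, expressing $\cC$ in terms of $\Psi_1$ and $\Psi_2$ gives $|\cC|\lesssim M_1(\tau)M_2(\tau')/\kappa$, which implies (\ref{V}). The case $\varpi/2\le\tau'<\tau$ follows by reflection. If $\tau'<\varpi/2<\tau$ then $\cC(\tau,\tau')$ is, up to sign, the Wronskian of $\cC(\cdot,\tau)$ and $\cC(\cdot,\tau')$. Evaluating it at $\varpi/2$ gives $|\cC|\lesssim\e^{\varpi s}M_2(\varpi-\tau)M_2(\tau')/\kappa$. This proves (\ref{V}) and the first assertion.

Now let $s\to\infty$. Outside the rectangle $\tau'<\varpi/2<\tau$ we use (\ref{V}). Inside it we substitute (\ref{conn}) for both factors of the first product in (\ref{BC}). The result is
\[
\Big\|V_+-\frac{4\nu\alpha_+^2}{B_+}[h_+,h_+]\Big\|_2\lesssim\frac\nu\kappa\big(\kappa^{-1}\e^{\varpi s}N_+^2+\e^{\varpi s/2}\big)=o(\cM).
\]
The operator subtracted here is $D_+[U_+,U_+]$. The second assertion follows from $1/D_++1/\Delta=1/(D_+(1-\rho))$.
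\end{proof}

We extend the definition of $s$ to all $\lam$ by
\[
s=\sgn(x)\sqrt{2(|\lam|-|y|)/\eps}\,,
\]
and define the Volterra operator $W_s$ on $L^2(0,\varpi)$ by
\[
(W_sf)(\tau)=\int_0^\tau\exp\Big\{\int_{\tau'}^\tau\Big(s-\frac\nu\sigma\Big)\Big\}f(\tau')\,d\tau' .
\]
Its kernel equals $\e^{s(\tau-\tau')}E(\tau')/E(\tau)$. Every sequence tending to infinity has a subsequence covered by one of the three cases below.

\begin{theorem}\label{asym}
Let $|\lam|/\eps\to\infty$ with $\lam\notin\Spec(A_+)$, where $\eps$ is fixed or merely bounded below.

{\rm(i)} If $s\to+\infty$ and $y\ge0$ then
\[
\|R(\lam)\|\sim\|R(\lam)\|_2\sim\frac{\Gamma(2\nu+1)}{2x}\Big(\frac{\eps|\lam|}{8x^2}\Big)^{\nu}\frac{\e^{\varpi s}}{|1-\rho(\lam)|},
\]
and $\rho(\lam)\sim\exp(i\varpi\sqrt{8\nu\lam}-i\pi\nu)$. For $y<0$ one replaces $\lam$ by $\bar\lam$.

{\rm(ii)} If $s$ is bounded then $\|R(\lam)\|\sim(\eps|\lam|)^{-1/2}\|W_s\|$, and the same holds for the Hilbert-Schmidt norms.

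{\rm(iii)} If $s\to-\infty$ then $\|R(\lam)\|\sim1/|x|$.
\end{theorem}

\begin{proof}
(i) The formula for $\rho$ follows from (\ref{B}) and (\ref{BC}). The main term in Lemma~\ref{approx} has rank one, and its norm is
\begin{equation}\label{rank1}
\frac{|D_+|(\|U_+\|^2+\|U_-\|^2)}{|1-\rho|}\sim\frac{4\nu\,\e^{\varpi s}}{\pi\kappa|1-\rho|}\big(\|h_+\|^2+\|h_-\|^2\big).
\end{equation}
The estimates for $E$ and $\cK$ give
\[
\|h_\pm\|^2=2^{-\nu}\kappa\int_0^\infty\tau^{2\nu+1}|K_\nu(k_\pm\tau)|^2\,d\tau+O(N_\pm^2/s_\pm).
\]
We evaluate the sum of these two integrals by means of the classical formula
\[
\int_0^\infty\xi^{-\nu-1}\e^{-\nu\lam/\xi}\e^{\mp i\xi\tau^2}\,d\xi=2\Big(\frac{\pm i\tau^2}{\nu\lam}\Big)^{\nu/2}K_\nu(k_\pm\tau).
\]
Plancherel's theorem in the variable $\pm\tau^2$ yields
\[
\sum_\pm\int_0^\infty\tau^{2\nu+1}|K_\nu(k_\pm\tau)|^2\,d\tau=\frac\pi4\,\frac{(\nu|\lam|)^\nu\,\Gamma(2\nu+1)}{(2\nu x)^{2\nu+1}} .
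\]
Since $\kappa/(2\nu x)\asymp1/s$, we deduce that
\[
\|h_+\|^2+\|h_-\|^2\sim\frac\pi4\,8^{-\nu}\,\Gamma(2\nu+1)\Big(\frac\kappa{2\nu x}\Big)^{2\nu+1}\asymp N_+^2 .
\]
Thus (\ref{rank1}) is of order $\cM$, and both norms of $(A-\lam)^{-1}$ are asymptotic to the stated expression. This is much larger than $1/x$, so (\ref{max}) and Lemma~\ref{accr} give
\[
\|(A-\lam)^{-1}\|=\|R(\lam)\|\le\|R(\lam)\|_2\le\|(A-\lam)^{-1}\|_2 .
\]

(ii) Let $x,y\ge0$. The potential in (\ref{lame}) is bounded on compact subintervals, so $k_+\cC(\tau,\tau')-\sinh(k_+(\tau-\tau'))\to0$ pointwise. Let $L$ denote multiplication by $\e^{is_-\tau}$. By (\ref{V}) and dominated convergence,
\[
\Big\|\frac{k_+}{2\nu}V_+-\big(LW_sL^*-L^*W_{-s}L\big)\Big\|_2\to0 .
\]
Regard $L^2(0,\varpi)$ as a subspace of $L^2(-\pi,\pi)$, and let $P_\pm$ be the projections onto the positive and negative Fourier modes. If $f\in C_c^\infty(0,\varpi)$ and $n\le0$, an integration by parts shows that the $n$th Fourier coefficient of $Lf$ is $O(1/(s_-+|n|))$. Hence $(1-P_+)L\to0$ strongly, and similarly $(1-P_-)L^*\to0$ strongly. The operators $W_{\pm s}$ stay in a compact subset of the Hilbert-Schmidt class.

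It follows from Lemma~\ref{approx} that the parts of $(A-\lam)^{-1}$ in the ranges of $P_\pm$ have norms asymptotic to those of $(2\nu/\kappa)W_{\pm s}$. These parts have the same norms as $R(\lam)$ and $R(-\bar\lam)$ respectively. Since $2\nu/\kappa=(\eps|\lam|)^{-1/2}$, this proves (ii) for both signs of $x$.

(iii) The function $1/\|R\|$ has Lipschitz constant $1$, so by Lemma~\ref{accr}
\[
|x|\le\|R(\lam)\|^{-1}\le|x|+\|R(iy)\|^{-1}.
\]
The last term is $O(\sqrt{\eps|\lam|})$. This follows from (ii) if $|y|/\eps$ is large, and from $\|R(iy)\|^{-1}\le|iy-\lam_1|$ otherwise. It is negligible because $|x|\asymp|s|\sqrt{\eps|\lam|}$.
\end{proof}

\begin{corollary}\label{level}
Fix $\eps>0$ and $\delta>0$. As $\lam\to\infty$ on the set where $\|R(\lam)\|=1/\delta$,
\[
x=\frac{\sqrt{\eps|y|}}{\varpi}\Big\{\log\frac{\sqrt{\eps|y|}}{\delta}+(2\nu+1)\log\frac{\log|y|}{\varpi}+\log\frac{2^\nu}{\Gamma(2\nu+1)}+o(1)\Big\}.
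\]
\end{corollary}

\begin{proof}
The norm tends to zero in cases (ii) and (iii), so $s\to+\infty$. Case (i) then forces $s=O(\log|\lam|)$. Therefore $\rho\to0$, $|\lam|\sim|y|$ and $x=\sqrt{\eps|y|}\,(s+o(1))$. The formula in (i) becomes
\[
\delta^{-1}\sim 2^{-3\nu-1}\Gamma(2\nu+1)(\eps|y|)^{-1/2}s^{-2\nu-1}\e^{\varpi s}.
\]
Hence $s\sim\log|y|/(2\varpi)$, and the result follows on taking logarithms.
\end{proof}

\begin{corollary}\label{large}
The estimate (\ref{goal}) holds for all $\eps\ge\eps_1$ and $\lam\notin\Spec(A_+)$, with constants depending only on $\eps_1$.
\end{corollary}

\begin{proof}
We may take $y\ge0$. Since $y\lesssim g^2$ and $\sqrt{y/\eps}\lesssim g$, we have $\Omega\asymp|x|+g$. If $x\ge0$ and $\zeta=\nu/\sigma$ then
\[
S=\int_0^\varpi\Big(\Re\sqrt{k_+^2+\zeta^2}-\zeta\Big)_+d\tau,\qquad s\le\Re\sqrt{k_+^2+\zeta^2}\le\sqrt{s^2+\zeta^2}.
\]
The integrand is therefore $s-\min\{s,\zeta\}+O(\min\{s,\zeta^2/s\})$, and
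\[
S=\varpi s-2\nu\log(1+s/\nu)+O(\nu)=\varpi s-2\nu\log(1+s)+O(1).
\]
If $|\lam|/\eps$ is large then $|x|+g\asymp(1+|s|)\sqrt{\eps|\lam|}$. For $x\le0$ we then have $d\gtrsim g$. For $x\ge0$ we have $\dist(\lam,\Spec(A))=\min\{d,|\lam|\}\asymp d$, so $|1-\rho|^{-1}\asymp1+g/d$ by Lemma~\ref{rho}. Theorem~\ref{asym} now gives (\ref{goal}) for $|\lam|\ge C\eps$, if $C$ is large enough. We may assume that $\lam_1\le C\eps$.

In the disc $|\lam|\le C\eps$ we have $\Phi\asymp1/d\le\|R\|$. Let $P(\lam)$ be the product of $(\lam-\lam_n)/\eps$ over all $\lam_n\le3C\eps$. By Lemma~\ref{rho}, $PR$ is holomorphic in the disc and $|P|\asymp d/\eps$ there. We have proved that $\|PR\|\lesssim1/\eps$ on the boundary. The maximum principle gives $\|R\|\lesssim1/d$ inside.
\end{proof}

\section{Small $\eps$}

In this section $\eps$ is smaller than a suitable absolute constant, and all constants are again absolute. We assume that $\lam\in\Sigma$, $x>0$ and $y\ge0$, and put
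\[
z=\eps\lam=X+iY,\qquad\theta_0=\arcsin(Y/X^2),\qquad b(\theta)=(1+|z\sin\theta|)^{1/2}.
\]
Then $b\asymp1+|a|$. We regard $r$ as a function on the circle. By (\ref{r}) it is positive exactly on $(\theta_0,\pi-\theta_0)$.

We call $\lam$ \emph{steep} if $y>2x$, which forces $Y>4$. In this case $a$ may nearly vanish, but only within the set
\[
\mathcal E=\{\theta\in[0,\pi]:Y\sin\theta\le1/2\}.
\]
If $\lam$ is not steep we put $\mathcal E=\emptyset$. Let $\tilde r=-y/2$ on $\mathcal E$ and $\tilde r=r$ elsewhere. Since $r<0$ on $\mathcal E$, the positive part of $\tilde r$ still has integral $S$.

For $0<\theta<\pi$ the identity $2a_1^2=|a^2|+\Re a^2$ gives $a_1(-\theta)^2-a_1(\theta)^2\ge4Y\sin\theta$. Hence $\tilde r(\theta)+\tilde r(-\theta)\le0$. If $\lam$ is steep then $a_1\lesssim Y^{1/2}$, so this sum is at most $-c\nu$ on $[\pi/4,3\pi/4]$, for some $c>0$. Thus
\begin{equation}\label{loop}
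\int_{-\pi}^\pi\tilde r\le0,\qquad\text{and}\qquad\int_{-\pi}^\pi\tilde r\le-c\nu\ \text{ if $\lam$ is steep}.
\end{equation}
We write $\Lambda(\theta,\eta)=\nu\int_\eta^\theta a_1/\sin$.

\begin{lemma}\label{LG}
For $0\le\eta<\theta\le\pi$,
\begin{equation}\label{Kbound}
|K_+(\theta,\eta)|\lesssim\frac{\exp\int_\eta^\theta\tilde r}{\sqrt{b(\theta)b(\eta)}},\qquad
|\phi_-(\theta)|\asymp\frac{\exp(-\int_{-\theta}^0r)}{\sqrt{b(\theta)}} .
\end{equation}
If $\lam$ is not steep then $|\phi_+(\theta)|\asymp b(\theta)^{-1/2}\exp\int_0^\theta r$. If $\eta,\theta\in(0,\pi)\setminus\mathcal E$ then
\begin{equation}\label{Kasym}
K_+(\theta,\eta)=\frac{1+O(\eps+\e^{-\Lambda(\theta,\eta)})}{a(\theta)^{1/2}a(\eta)^{1/2}}\exp\int_\eta^\theta\frac{a-1}{2\eps\sin}\,.
\end{equation}
\end{lemma}

\begin{proof}
We use the Liouville-Green theorem \cite[Chapter 6, Theorem 11.1]{O}. Suppose that $f$ is analytic and non-zero along an interval, with $\Re f^{1/2}\ge0$, and let $\mathcal V=\int|f^{-1/4}(f^{-1/4})''|$. The theorem states that $\psi''=f\psi$ has solutions $f^{-1/4}\exp(\pm\int f^{1/2})(1+e_\pm)$, where $|e_\pm|$ and $|f^{-1/2}e_\pm'|$ are at most $\e^{\mathcal V}-1$.

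In (\ref{schr}) we have $f=\nu^2a^2/4$. On any interval where $|a|\asymp b$,
\[
\mathcal V\lesssim\eps\int_\R\frac{|z|\sech t}{(1+|z|\sech t)^{3/2}}\,dt\lesssim\eps .
\]
On such an interval (\ref{sys}) therefore has two solutions
\[
u=a^{-1/2}\exp\Big(\int\frac{\pm a-1}{2\eps\sin}\Big)(1+O(\eps)),\qquad p=\Big(\frac{1\pm a}2+O(\eps|a|)\Big)u .
\]
The condition $|a|\asymp b$ holds on $(0,\pi)\setminus\mathcal E$. It holds on all of $(0,\pi)$ when $\lam$ is replaced by $-\lam$, which replaces $a(\theta)$ by $a(-\theta)$. When the interval is $(0,\pi)$, the solution with the upper sign is bounded at $0$, and so is a multiple of $\phi$. This proves the assertions about $\phi_\pm$, and matching Cauchy data at $\eta$ gives (\ref{Kasym}).

The same calculation shows that for every solution of (\ref{sys}) the quantity $N=b^{1/2}|u|+b^{-1/2}|p|$ satisfies
\begin{equation}\label{N}
N(\theta)\lesssim N(\eta)\exp\int_\eta^\theta\tilde r
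\end{equation}
if $\eta<\theta$ lie in $(0,\pi)\setminus\mathcal E$. On $\mathcal E$ we have $b\asymp1$ and $1/(\eps\sin\theta)\ge2y$. With $q=p-u$, the system (\ref{sys}) gives there
\begin{align*}
\tfrac12(|p|^2+|q|^2)'&=-y|p|^2+y|q|^2-2x\Im(p\bar q)-\frac{|q|^2}{\eps\sin\theta}\\
&\le-(y-x)(|p|^2+|q|^2).
\end{align*}
Since $y-x\geq y/2$, (\ref{N}) holds on each component of $\mathcal E$, and hence on all of $(0,\pi)$. Applying it to $K_+(\cdot,\eta)$ proves the first bound in (\ref{Kbound}).
\end{proof}

For a subset $I$ of the circle we write $|I|_b=\int_Id\theta/b$.

\begin{lemma}\label{geom}
Every arc $I$ with $\int_I|\tilde r|\le1$ satisfies $|I|_b\lesssim1/\Omega$. There is an interval $J\subset(0,\pi/2)\setminus\mathcal E$ with $|J|_b\gtrsim1/\Omega$ such that
\[
\int_\eta^\theta r\ge S-C,\qquad\Lambda(\theta,\eta)\gtrsim\eps^{-1/2}
\]
whenever $\eta\in J$ and $\pi-\theta\in J$.
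\end{lemma}

\begin{proof}
Put $a_0=|z|/X$. Since $Y\le X^2$ we have $1\le a_0\le g\lesssim1+X$. We first observe that
\begin{equation}\label{Omega}
\Omega\asymp g+(\eps x^2\cos\theta_0)^{1/2}+(\eps x^2a_0)^{1/3}\lesssim1+\eps^{1/2}x .
\end{equation}
Indeed if $\sin\theta_0\ge1/2$ then $y\asymp\eps x^2$ and $a_0\asymp g\asymp 1+X$. Otherwise all three expressions are comparable.

Let $Z$ be the set where $|\sin\theta-\sin\theta_0|\le a_0/(8X)$. It has at most two components and does not meet $\mathcal E$. We have $a(\theta_0)=1+2iY/X$, and on $Z$
\[
|a^2-a(\theta_0)^2|\le a_0^2/2,\qquad a_1|a_2|=2X|\sin\theta|\le3a_0,\qquad a_1^2-a_2^2\le2 .
\]
The first inequality gives $|a|\asymp b\asymp a_0$, and the other two then give $a_1\lesssim1$. By (\ref{r}),
\begin{equation}\label{rZ}
|r|\asymp\eps x^2a_0^{-2}|\sin\theta-\sin\theta_0|\qquad\text{on }Z.
\end{equation}
The integral of $|\sin\theta-\sin\theta_0|$ over an arc of length $\delta$ is at least a constant times $\delta^2\cos\theta_0+\delta^3$. Each of the at most three arcs of $I\cap Z$ therefore has length $\delta$ with
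\[
\delta/a_0\lesssim\min\{(\eps x^2\cos\theta_0)^{-1/2},(\eps x^2a_0)^{-1/3}\}.
\]
Since also $\int_{-\pi}^\pi d\theta/b\lesssim1/g$, we obtain $|I\cap Z|_b\lesssim1/\Omega$.

Outside $Z$ we have $X|\sin\theta-\sin\theta_0|\gtrsim a_0+X|\sin\theta|$. Since $b^2=1+a_0X|\sin\theta|$,
\[
(1+a_1)(1+a_2^2)\lesssim b(b+a_1|a_2|)\lesssim b(a_0+X|\sin\theta|).
\]
Hence $b|\tilde r|\gtrsim x$ outside $Z$; on $\mathcal E$ this holds by definition. It follows that $|I\setminus Z|_b\lesssim\min\{1,1/x\}\lesssim1/\Omega$, which proves the first assertion.

Now put $\delta=ca_0/\Omega\le c$, where $c\le\pi/8$ is a small constant. By (\ref{Omega}),
\[
\delta^2\cos\theta_0+\delta^3\lesssim c^2a_0^2/(\eps x^2)\le c^2(a_0/X)^2 .
\]
Thus $\delta\cos\theta_0+\delta^2\lesssim ca_0/X$, and $[\theta_0-\delta,\theta_0+\delta]\subset Z$ if $c$ is small enough. By (\ref{rZ}) the integral of $|r|$ over this interval is $O(1)$. We take $J=(\theta_0,\theta_0+\delta)$ if $\theta_0\le\pi/4$, and $J=(\theta_0-\delta,\theta_0-\delta/2)$ otherwise.

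Only the bound on $\Lambda$ remains. In the first case $a_1\ge1$ on $[3\pi/8,5\pi/8]$, so $\Lambda\gtrsim\nu$. In the second case $a_0\asymp1+X$, so $\delta\gtrsim\eps^{1/2}$ by (\ref{Omega}). Moreover $a_1\gtrsim1$ on $[\theta_0-\delta/2,\theta_0]$. This follows from $a_1^2\ge1-4Y$ if $X\le1/4$, and from $a_1a_2=2X\sin\theta$ otherwise. Hence $\Lambda\gtrsim\nu\delta\gtrsim\eps^{-1/2}$.
\end{proof}

\begin{lemma}\label{inside}
If $\eps$ is small enough then (\ref{goal}) holds for all $\lam\in\Sigma\setminus\Spec(A_+)$.
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{full}
\|(A-\lam)^{-1}\|\asymp\frac{\e^S}{\Omega|1-\rho|}.
\end{equation}
Define a kernel on the circle by
\[
\mathcal G(\theta,\eta)=(b(\theta)b(\eta))^{-1/2}\exp\int_\eta^\theta\tilde r,\qquad\eta<\theta<\eta+2\pi .
\]
We insert (\ref{Kbound}) into (\ref{res}), (\ref{lower}) and (\ref{G}), recalling that $\phi_+(\theta)$, $\phi_+(\pi-\eta)$ and $D_+$ are values of $K_+$ and that $r(\pi-\theta)=r(\theta)$. Apart from $G(\theta,\eta)$ with $\theta>\eta$, the exponents in each term add up to the integral of $\tilde r$ along the positive arc from source to target, possibly with one extra circuit. By (\ref{loop}) the extra circuit may be dropped. The remaining part of $G$ is dominated by its transpose. So the kernel of $(A-\lam)^{-1}$ is bounded by a constant times
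\[
\big(\mathcal G(\theta,\eta)+\mathcal G(\eta,\theta)\big)/|1-\rho| .
\]
With either endpoint fixed, $\int_\eta^\theta\tilde r$ is at most $S$ and has at most three intervals of monotonicity. By Lemma~\ref{geom}, for each $j\ge0$ the set where it lies in $[S-j-1,S-j]$ has measure $O(1/\Omega)$ with respect to $d\theta/b$. Summing over $j$ and applying Schur's test in $L^2(d\theta/b)$ gives $\|\mathcal G\|\lesssim\e^S/\Omega$. This is the upper bound in (\ref{full}).

For the lower bound we restrict the upper left entry of (\ref{res}) to the rectangle $\eta\in J$, $\pi-\theta\in J$. If $\lam$ is not steep then by (\ref{DK}) its kernel is
\[
\frac{\phi_+(\theta)\phi_+(\pi-\eta)}{D_+(1-\rho)}-\frac{\phi_+(\eta)\phi_+(\pi-\theta)w(\eta)}{D_+w(\theta)} .
\]
By Lemma~\ref{LG} the second term is $O(\e^{-\Lambda})$ times the first. If $\lam$ is steep, then (\ref{loop}) and Lemma~\ref{LG} show that $\rho=O(\e^{-c\nu})$ and that the kernel is $K_+(1+O(\e^{-c\nu}))$, where $K_+$ is given by (\ref{Kasym}).

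In both cases, once $\eps$ is small, the kernel differs from a rank one kernel by at most half the modulus of the latter. This modulus is at least a constant times $(b(\theta)b(\eta))^{-1/2}\e^S/|1-\rho|$. The norm of a rank one operator equals its Hilbert-Schmidt norm, so $\|(A-\lam)^{-1}\|\gtrsim|J|_b\,\e^S/|1-\rho|$. This proves (\ref{full}).

If $x\ge1/2$ then $\dist(\lam,\Spec(A))\asymp d$, so $\|(A-\lam)^{-1}\|\asymp\Phi$ by Lemma~\ref{rho}. In particular $\|R(\lam)\|\lesssim\Phi$. The last two terms in (\ref{max}) are at most $1/x$, while $\Phi\gtrsim1/(1+\eps^{1/2}x)$. Hence there is a constant $x_1$ such that the maximum is $\|R(\lam)\|$ when $x\ge x_1$ and $\eps$ is small. If $0\le x\le x_1$ then $S$, $\Omega$ and $d$ are bounded, so $\Phi\asymp1/d\le\|R(\lam)\|$. Finally, for $x\le1/2$ the upper bound follows from Lemma~\ref{accr}.
\end{proof}

\section{The Uniform Estimate}

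The only case left is that of small $\eps$ and $\lam\notin\Sigma$. We deduce it from the boundary of $\Sigma$ by an inequality for the matrix $A_+$.

\begin{lemma}\label{apriori}
If $\eps\le1$ then every $\lam\notin\Spec(A_+)$ lies within distance $3/\|R(\lam)\|$ of
\[
\Sigma'=\{\lam:x\ge0,\ |y|\le\eps x^2/(1-\eps/2)^2\}.
\]
\end{lemma}

\begin{proof}
The finitely supported sequences form a core for $A_+$. To see this, let $A_0$ be the closure of $A_+$ on these sequences, and let $\mathcal J$ be multiplication by $(-1)^n$. As noted in \cite{D}, conjugation by $\mathcal J$ transposes the matrix. Since $A_+$ is maximal, $A_0=\mathcal JA_+^*\mathcal J$. So $A_0$ is invertible and equals $A_+$.

Let $v$ be a finitely supported unit vector, $(Nv)_n=nv_n$ and $m=\|(A_+-\lam)v\|$. Direct calculation gives
\begin{gather*}
\Re\langle A_+v,Nv\rangle=\|Nv\|^2+\frac\eps2\sum n(n+1)\Re(v_n\bar v_{n+1})\ge(1-\eps/2)\|Nv\|^2,\\
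|\Im\langle A_+v,v\rangle|\le\eps\sum n(n+1)|v_nv_{n+1}|\le\eps\|Nv\|^2 .
\end{gather*}
The first inequality implies $(1-\eps/2)\|Nv\|\le x_++m$. The second then gives
\[
|y|\le m+\eps(x_++m)^2/(1-\eps/2)^2 .
\]
Taking the infimum over $v$, we may put $m=1/\|R(\lam)\|$. By Lemma~\ref{accr} we also have $x\ge-m$. The point $x_++m+i\sgn(y)(|y|-m)_+$ therefore lies in $\Sigma'$ and within distance $3m$ of $\lam$.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $\eps>0$ and every $\lam\notin\Spec(A_+)$, the resolvent $(A_+-\lam)^{-1}$ is a Hilbert-Schmidt operator and
\[
C^{-1}\Big(1+\frac gd\Big)\frac{\e^{S}}{\Omega}\le\|(A_+-\lam)^{-1}\|\le C\Big(1+\frac gd\Big)\frac{\e^{S}}{\Omega}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{formula}, Corollary~\ref{large} and Lemma~\ref{inside}, it suffices to prove the bounds for $\lam\notin\Sigma$ and $\eps$ below some absolute constant $\eps_1$. Put
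\[
m(\lam)=1/\|R(\lam)\|,\qquad\delta=\dist(\lam,\Sigma),\qquad \ell(\lam)=\min\{d,\ g+(g|y|)^{1/3}\}.
\]
We have $|y|\le d$, $\delta\le d$ and $g\ge1$. Considering the cases $d\le g$ and $d\ge g$ separately, we see that $1/\Phi\asymp \ell+\delta$ outside the interior of $\Sigma$.

We also have
\begin{equation}\label{lip}
\ell(\lam)\lesssim \ell(\lam')+|\lam-\lam'|
\end{equation}
for any two points. Indeed $d$ and $g$ are Lipschitz functions, so only $(g|y|)^{1/3}$ needs attention. If $|\lam-\lam'|\le|\lam'|$ we use $g(\lam)\lesssim g(\lam')$ and $|y|\le|y'|+|\lam-\lam'|$. Otherwise we use $(g|y|)^{1/3}\le g+|y|\le g+2|\lam-\lam'|$.

Let $\lam'$ be a point of $\Sigma$ nearest to $\lam$. Lemma~\ref{inside} gives $m(\lam')\asymp \ell(\lam')$. Since $m$ has Lipschitz constant $1$, (\ref{lip}) implies
\[
m(\lam)+\delta\asymp \ell(\lam)+\delta\asymp1/\Phi(\lam).
\]
It remains to show that $\delta\lesssim m(\lam)$.

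Choose $\lam''\in\Sigma'$ within distance $3m(\lam)$ of $\lam$, by Lemma~\ref{apriori}. If $\lam''\notin\Sigma$ then $|y''|\asymp\eps x''^2$. Moving vertically or horizontally, we obtain
\[
\dist(\lam'',\Sigma)\lesssim\min\{\eps|y''|,(\eps|y''|)^{1/2}\}\le\eps^{1/3}\ell(\lam''),
\]
because $d\ge|y|$ and $(g|y|)^{1/3}\ge\eps^{1/6}|y|^{1/2}$ at every point. By (\ref{lip}), $\ell(\lam'')\lesssim m(\lam)+\delta$. Therefore
\[
\delta\le3m(\lam)+C\eps^{1/3}(m(\lam)+\delta).
\]
If $\eps_1$ is small enough this gives $\delta\lesssim m(\lam)$, as required.
\end{proof}

\end{document}
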